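\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the minimax rates for nonsmooth functionals\\ of sparse normal means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-sparse vector $\theta\in\R^d$ is observed in Gaussian noise. Collier, Comminges and Tsybakov obtained non-asymptotic minimax rates for estimating $\sum_i|\theta_i|^\gamma$, $0<\gamma\le1$, and $\|\theta\|_\gamma$, $\gamma>1$. We give a short, self-contained proof of their theorem. When $s>\sqrt d$, a single smoothing kernel provides both the estimator and the priors, so that neither best polynomial approximation nor moment matching is needed. The proof also removes the logarithmic gap in their result for $s>\sqrt d$ and $\gamma>1$ not an even integer.
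\end{abstract}

\section{Introduction}

Optimal rates for nonsmooth functionals are usually derived from approximation theory. One estimates a polynomial approximation of the functional, and one proves optimality with priors whose moments match (cf.\ \cite{LNS,CL,HJM,CCT,CC}). This note shows that, for power functionals of sparse normal means, both steps can be replaced by short Fourier computations.

The observations are
\[
y_i=\theta_i+\varepsilon\xi_i,\qquad i=1,\dots,d,
\]
with known $\varepsilon>0$ and independent standard normal $\xi_i$. The vector $\theta$ lies in the set $B_0(s)$ of vectors with at most $s$ nonzero coordinates, $s\in\{1,\dots,d\}$. For $\gamma>0$, put
\[
N_\gamma(\theta)=\sum_{i=1}^d|\theta_i|^\gamma,\qquad q=\max(\gamma,1),\qquad n_\gamma(\theta)=N_\gamma(\theta)^{1/q}.
\]
Thus $n_\gamma$ is $N_\gamma$ for $\gamma\le1$ and the $\ell_\gamma$-norm for $\gamma>1$. The minimax risk is
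\[
\mathcal R_{s,d}(\varepsilon,\gamma)=\inf_{\tilde n}\sup_{\theta\in B_0(s)}\E_\theta\big(\tilde n-n_\gamma(\theta)\big)^2,
\]
where $\tilde n$ ranges over all estimators. The positive constants $c,C$, and those implicit in $\asymp$, depend on $\gamma$ only. Let $E=\{2,4,6,\dots\}$. We prove that, for all $\gamma>0$ and $1\le s\le d$,
\begin{equation}\label{rate}
\mathcal R_{s,d}(\varepsilon,\gamma)\asymp(\varepsilon^\gamma\phi)^{2/q},
\qquad
\phi=\begin{cases}
s\log^{\gamma/2}(1+d/s^2)&\text{if } s^2\le d,\\
s\log^{-\gamma/2}(1+s^2/d)&\text{if } s^2>d,\ \gamma\notin E,\\
\sqrt d&\text{if } s^2>d,\ \gamma\in E.
\end{cases}
\end{equation}
This is the main theorem of Collier, Comminges and Tsybakov \cite{CCT}, strengthened in one case. For $s^2>d$, $\gamma>1$ and $\gamma\notin E$, they prove
\begin{equation}\label{gap}
c\,\varepsilon^2s^{2/\gamma}\log^{1-2\gamma}(1+s^2/d)\le\mathcal R_{s,d}(\varepsilon,\gamma)\le C\varepsilon^2s^{2/\gamma}\log^{-1}(1+s^2/d).
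\end{equation}
Relation \eqref{rate} implies \eqref{gap} and shows that its right-hand side is the true rate.

Cai and Low \cite{CL} settled the case $s=d$, $\gamma=1$, and the case $\gamma=2$ is in \cite{CCT17}. Collier and Comminges \cite{CC} extended the method of \cite{CCT} to general additive functionals on bounded sets. Polyanskiy and Wu \cite{PW} express such risks through a $\chi^2$-modulus of continuity, which must then be evaluated. Han, Jiao and Mukherjee \cite{HJM} used polynomial approximation to find the exact logarithmic factor for non-even norms in the white noise model. Their result is a non-sparse counterpart of our sharpening of \eqref{gap}.

Most of the work in \cite{CCT} concerns the dense zone $s^2>d$. A polynomial approximates $|x|^\gamma$ only on a bounded interval. Their estimator therefore duplicates the sample, uses one copy to assign each coordinate to a dyadic block, and applies a different polynomial in each block. Its bias and variance are studied over several ranges of $|\theta_i|$. The proofs also use Bernstein's theorem on the best approximation of $|x|^\gamma$, a coefficient bound derived from a theorem of Szeg\H o, and a duality argument for the priors.

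We convolve $|x|^\gamma$ with a kernel whose Fourier transform has compact support. The result is uniformly close to $|x|^\gamma$ \emph{on the whole line}, and it has an unbiased estimator. Hence one formula, one bias bound and one variance bound serve for all values of $\theta_i$. For the lower bound, we subtract two dilates of the same kernel and take the positive and negative parts of the difference, damped by a Gaussian factor. The distance between the two mixtures is then controlled by one Gaussian integral.

The tools are not new. Deconvolution kernels, and lower bounds by high-frequency perturbations, are classical in density deconvolution \cite{CH,SC,Fan}. Fourier methods were used for the $L_1$-norm in \cite{LNS} and for the proportion of nonzero means in \cite{CJ}. Closest to our estimator are those of Pensky \cite{Pensky}, for linear functionals of a deconvolution density including odd absolute moments, and of Zhou and Li \cite{ZL}. The latter truncate the spectrum of a smooth functional and then invert the Gaussian convolution, an idea that they trace to Kolmogorov. From \cite{CCT17,CCT} we keep the centered thresholding in the sparse zone $s^2\le d$, the passage from $N_\gamma$ to the norm, and the $\chi^2$ comparison of sparse mixtures. These steps are proved here in full. Our contribution is the kernel argument for the dense zone.

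Sections \ref{sec:upper} and \ref{sec:lower} state the upper and lower bounds. The former are proved in Sections \ref{sec:pfupper}--\ref{sec:lemupper} and the latter in Sections \ref{sec:priors}--\ref{sec:lemlower}.

\section{Estimators and upper bounds}\label{sec:upper}

Dividing the observations by $\varepsilon$ gives $\mathcal R_{s,d}(\varepsilon,\gamma)=\varepsilon^{2\gamma/q}\mathcal R_{s,d}(1,\gamma)$, so we take $\varepsilon=1$ from now on. Let $\xi$ be a standard normal variable and $\varphi$ its density. Put
\[
f(x)=|x|^\gamma,\qquad r=\frac{s^2}{d},\qquad
A(\theta)=\begin{cases}\|\theta\|_\gamma^{2\gamma-2}&\text{if }\gamma>1,\\0&\text{if }\gamma\le1,\end{cases}
\]
and note that $r\le s$. All our estimators of $N_\gamma$ have the form
\begin{equation}\label{est}
\hat N=\sum_{i=1}^d\big\{h(y_i)-\E h(\xi)\big\}
\end{equation}
for some function $h$. Because of the centering, zero coordinates contribute no bias.

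\subsection{Dense zone: $s^2>d$}

Write $\F g(t)=\int g(x)e^{-itx}dx$. Fix an even $C^\infty$ function $\kappa:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For $T\ge1$, define real Schwartz functions $k_T$ and $K_T$ by
\[
\F k_T(t)=\kappa(t/T),\qquad \F K_T(t)=e^{t^2/2}\kappa(t/T).
\]
These formulas show that
\begin{equation}\label{kernel}
K_T*\varphi=k_T,\qquad \int K_T=\int k_T=1,\qquad \int u^jk_T(u)\,du=0\quad(j=1,2,\dots).
\end{equation}

\begin{theorem}\label{th:dense}
Let $r>1$ and $\gamma>0$. In \eqref{est}, take $h=f*K_T$ with $T^2=1+\dfrac{\log r}{6(1+\gamma)}$. Then, for all $\theta\in B_0(s)$,
\[
\E_\theta\big(\hat N-N_\gamma(\theta)\big)^2\le C\Big(\frac{s^2}{\log^\gamma(1+r)}+\frac{s^{2/\gamma}}{\log(1+r)}A(\theta)\Big).
\]
\end{theorem}

For $\gamma\in E$ we use instead an unbiased estimator, as in \cite{LNS}. Define the monic Hermite polynomials by $e^{ty-t^2/2}=\sum_{j\ge0}H_j(y)t^j/j!$.

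\begin{theorem}\label{th:even}
Let $\gamma\in E$ and take $h=H_\gamma$ in \eqref{est}. Then, for all $\theta\in\R^d$,
\[
\E_\theta\big(\hat N-N_\gamma(\theta)\big)^2\le C\big(d+A(\theta)\big).
\]
\end{theorem}

\subsection{Sparse zone: $s^2\le d$}

\begin{theorem}\label{th:sparse}
Let $r\le1$ and $\gamma>0$. In \eqref{est}, take $h(y)=|y|^\gamma\ind_{|y|>\lambda}$ with $\lambda=2\sqrt{\log(1+1/r)}$. Then, for all $\theta\in B_0(s)$,
\[
\E_\theta\big(\hat N-N_\gamma(\theta)\big)^2\le C\big(s^2\log^\gamma(1+1/r)+s^{2/\gamma}A(\theta)\big).
\]
\end{theorem}

Together, the three theorems give the upper bound in \eqref{rate}.

\begin{theorem}\label{th:upper}
In the three cases of \eqref{rate}, let $\hat N$ be the estimator of Theorem \ref{th:sparse}, \ref{th:dense} and \ref{th:even}, respectively. Then $\hat n=\max(\hat N,0)^{1/q}$ satisfies
\[
\sup_{\theta\in B_0(s)}\E_\theta\big(\hat n-n_\gamma(\theta)\big)^2\le C\phi^{2/q}.
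\]
\end{theorem}

\section{Lower bounds}\label{sec:lower}

We state the lower bounds in probability. They extend to every nondecreasing loss $\ell\ge0$, $\ell\not\equiv0$, by the inequality $\ell(t)\ge\ell(a)\ind_{t\ge a}$.

\begin{theorem}\label{th:lowsparse}
For all $\gamma>0$ and $1\le s\le d$,
\[
\inf_{\tilde n}\sup_{\theta\in B_0(s)}\Prob_\theta\Big(|\tilde n-n_\gamma(\theta)|\ge c\big(s\log^{\gamma/2}(1+1/r)\big)^{1/q}\Big)\ge\frac1{80}.
\]
\end{theorem}

\begin{theorem}\label{th:lowdense}
Let $\gamma>0$, $\gamma\notin E$. There is $r_0>1$, depending only on $\gamma$, such that for $r\ge r_0$,
\[
\inf_{\tilde n}\sup_{\theta\in B_0(s)}\Prob_\theta\Big(|\tilde n-n_\gamma(\theta)|\ge c\big(s\log^{-\gamma/2}(1+r)\big)^{1/q}\Big)\ge\frac14.
\]
\end{theorem}

By Markov's inequality, these theorems give the lower bound in \eqref{rate} when $r\le1$, and when $r\ge r_0$ and $\gamma\notin E$. In all other cases, $s>\sqrt d$ and $\phi\asymp\sqrt d$. It then suffices to apply Theorem \ref{th:lowsparse} to the subset $B_0(\lfloor\sqrt d\rfloor)$ of $B_0(s)$. With Theorem \ref{th:upper}, this yields the announced result.

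\begin{corollary}
Relation \eqref{rate} holds for all $\gamma>0$, $\varepsilon>0$ and $1\le s\le d$.
\end{corollary}

\section{Proofs of the upper bounds}\label{sec:pfupper}

Put $w(x)=|x|^{\gamma-1}$ if $\gamma>1$, and $w=0$ if $\gamma\le1$. Subadditivity of $f$ for $\gamma\le1$, and the mean value theorem for $\gamma>1$, give
\begin{equation}\label{incr}
|f(x+z)-f(x)|\le C(1+|z|)^q(1+w(x)),\qquad x,z\in\R.
\end{equation}
For $\theta\in B_0(s)$ we have
\begin{equation}\label{holder}
\Big(\sum_iw(\theta_i)\Big)^2\le s^{2/\gamma}A(\theta),\qquad \sum_iw(\theta_i)^2\le s^{1/\gamma}A(\theta).
\end{equation}
The first inequality is H\"older's. The second follows from the first and from $\max_iw(\theta_i)\le A(\theta)^{1/2}$.

\subsection{Proof of Theorem \ref{th:dense}}

All the convolutions converge absolutely, since $f$ grows polynomially and the kernels are Schwartz functions.

\smallskip
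$1^\circ$. \emph{Bias.} By \eqref{kernel}, $\E h(x+\xi)=(f*k_T)(x)$. The $i$th term of \eqref{est} thus has bias $D(\theta_i)-D(0)$, where $D=f*k_T-f$. This vanishes when $\theta_i=0$. By Lemma \ref{lem:approx}, and because $T^2\asymp\log(1+r)$,
\[
\big|\E_\theta\hat N-N_\gamma(\theta)\big|\le2s\|D\|_\infty\le CsT^{-\gamma}\le Cs\log^{-\gamma/2}(1+r).
\]

$2^\circ$. \emph{Variance.} We use $\int K_T=1$, then \eqref{incr} with $1+|\xi-u|\le(1+|\xi|)(1+|u|)$, and then Lemma \ref{lem:kernel}:
\[
|h(x+\xi)-f(x)|\le\int|f(x+\xi-u)-f(x)|\,|K_T(u)|\,du\le Ce^{3T^2}(1+|\xi|)^q(1+w(x)).
\]
Hence $\Var\,h(x+\xi)\le Ce^{6T^2}(1+w(x)^2)$, where $e^{6T^2}=e^6r^{1/(1+\gamma)}$. Summing over the coordinates and using \eqref{holder} and $r\le s$, we get
\[
\Var_\theta\hat N\le Cr^{1/(1+\gamma)}\big(d+s^{1/\gamma}A(\theta)\big)
\le Cr^{1/(1+\gamma)}\Big(\frac{s^2}{r}+\frac{s^{2/\gamma}}{r^{1/\gamma}}A(\theta)\Big).
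\]
Since $1/(1+\gamma)<\min(1,1/\gamma)$, both terms carry a negative power of $r$. For $r>1$, these powers are at most $C\log^{-\gamma}(1+r)$ and $C\log^{-1}(1+r)$, respectively. \qed

\subsection{Proof of Theorem \ref{th:even}}

The identity $\E e^{t(x+\xi)-t^2/2}=e^{tx}$ gives $\E H_\gamma(x+\xi)=x^\gamma$, so $\hat N$ is unbiased. The polynomial $H_\gamma(x+\xi)-x^\gamma$ in $(x,\xi)$ has degree at most $\gamma-1$ in $x$. Therefore $\Var\,H_\gamma(x+\xi)\le C(1+|x|^{2\gamma-2})$. Sum over the coordinates and use $\|\theta\|_{2\gamma-2}\le\|\theta\|_\gamma$, which holds for $\gamma\ge2$. \qed

\subsection{Proof of Theorem \ref{th:sparse}}

The terms of \eqref{est} with $\theta_i=0$ are independent and centered. The second moment of their sum is at most
\[
d\,\E h(\xi)^2\le de^{-\lambda^2/4}\,\E\big(|\xi|^{2\gamma}e^{\xi^2/4}\big)\le Cdr=Cs^2.
\]
For the other terms, \eqref{incr} and the bounds $|h-f|\le\lambda^\gamma$, $0\le\E h(\xi)\le C$ and $\lambda\ge1$ show that $h(y_i)-\E h(\xi)-f(\theta_i)$ has $L_2$-norm at most $C(\lambda^\gamma+w(\theta_i))$. By Minkowski's inequality and \eqref{holder}, the sum of these errors has second moment at most $C(s^2\lambda^{2\gamma}+s^{2/\gamma}A(\theta))$. The two bounds prove the theorem. \qed

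\subsection{Proof of Theorem \ref{th:upper}}

In each of the three cases, Theorems \ref{th:dense}--\ref{th:sparse} give
\[
\E_\theta\big(\hat N-N_\gamma(\theta)\big)^2\le C\big(\phi^2+\phi^{2/\gamma}A(\theta)\big).
\]
Replacing $\hat N$ by $\max(\hat N,0)$ does not increase the error, which settles the case $\gamma\le1$.

For $\gamma>1$, put $b=\|\theta\|_\gamma$, $\rho=\phi^{1/\gamma}$ and $Z=|\hat n-b|$. We have
\[
Z\max(\hat n,b)^{\gamma-1}\le|\hat n^\gamma-b^\gamma|\le|\hat N-N_\gamma(\theta)|.
\]
On the event $Z>\rho$ we also have $\max(\hat n,b)\ge\max(\rho,b)$. Consequently,
\[
\E_\theta Z^2\le\rho^2+\frac{C(\rho^{2\gamma}+\rho^2b^{2\gamma-2})}{\max(\rho,b)^{2\gamma-2}}\le C\rho^2,
\]
as required. \qed

\section{Lemmas for the proof of Theorem \ref{th:dense}}\label{sec:lemupper}

\begin{lemma}\label{lem:approx}
There is a finite constant $\beta_\gamma$ such that $\|f*k_T-f\|_\infty=\beta_\gamma T^{-\gamma}$ for all $T\ge1$, the supremum being over $\R$. If $\gamma\notin E$, then $\beta_\gamma>0$.
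\end{lemma}

\begin{proof}
Since $k_T(u)=Tk_1(Tu)$ and $f$ is homogeneous,
\[
(f*k_T-f)(x)=T^{-\gamma}(f*k_1-f)(Tx).
\]
So the identity holds with $\beta_\gamma=\|f*k_1-f\|_\infty$.

Let $m=\lceil\gamma\rceil-1$. The derivative $f^{(m)}$ is a multiple of $|x|^{\gamma-m}$ or of $\operatorname{sign}(x)|x|^{\gamma-m}$. It is therefore H\"older continuous on $\R$ with exponent $\gamma-m\in(0,1]$, and Taylor's formula gives
\[
\Big|f(x-u)-\sum_{j=0}^m\frac{f^{(j)}(x)}{j!}(-u)^j\Big|\le C|u|^\gamma,\qquad x,u\in\R.
\]
By \eqref{kernel}, the sum integrates to $f(x)$ against $k_1(u)\,du$. Hence $\beta_\gamma\le C\int|u|^\gamma|k_1(u)|\,du<\infty$.

Finally, $f*k_1$ is infinitely differentiable. If $\gamma\notin E$, then $f$ is not, so the two functions differ and $\beta_\gamma>0$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $T\ge1$ we have $\int(1+|u|)^q|K_T(u)|\,du\le Ce^{3T^2}$.
\end{lemma}

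\begin{proof}
Let $m=\lceil q\rceil+2$. The function $\F K_T$ and its $m$th derivative vanish outside $[-2T,2T]$. By Leibniz's rule, both are bounded by $CT^me^{2T^2}$. Fourier inversion gives
\[
(1+|u|^m)|K_T(u)|\le CT^{m+1}e^{2T^2}\le Ce^{3T^2},
\]
and $(1+|u|)^q/(1+|u|^m)$ is integrable.
\end{proof}

\section{Construction of the priors}\label{sec:priors}

Put $p=s/(2d)$, and let $\nu_0,\nu_1$ be nonnegative measures on $\R$ of mass at most $1$. For $j=0,1$, let $\Pi_j$ be the prior under which $\theta_1,\dots,\theta_d$ are independent with law
\[
p\,\nu_j+\big(1-p\,\nu_j(\R)\big)\delta_0,
\]
where $\delta_x$ is the unit mass at $x$. We measure the distance between $\nu_0$ and $\nu_1$ by
\begin{equation}\label{Q}
Q=\int\frac{G^2}{\varphi}-\Big(\int G\Big)^2,\qquad\text{where } G=\varphi*(\nu_1-\nu_0).
\end{equation}
For Theorem \ref{th:lowsparse} we make the usual choice from sparse signal detection,
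\begin{equation}\label{priorsparse}
\nu_0=0,\qquad\nu_1=\delta_\tau,\qquad\tau=\sqrt{\log\big(1+1/(16r)\big)}.
\end{equation}

For Theorem \ref{th:lowdense}, let $\gamma\notin E$. By Lemma \ref{lem:approx}, the functions $f*k_1$ and $f*k_2$ lie at different distances from $f$. They therefore differ at some point $x_0$. Set $\psi(u)=c_0(k_2-k_1)(x_0-u)$. With a suitable real $c_0$, this Schwartz function satisfies
\begin{equation}\label{psi}
\int|\psi|=1,\qquad\int f\psi>0,\qquad\F\psi=0\ \text{ on }[-1,1].
\end{equation}
The last property holds because $\kappa(t/2)=\kappa(t)$ for $|t|\le1$. Note that $\psi$ depends only on $\gamma$. Write $\psi_1=\max(\psi,0)$ and $\psi_0=\max(-\psi,0)$, and define
\begin{equation}\label{priordense}
\nu_j(dx)=\Lambda\,\psi_j(\Lambda x)\,e^{-x^2}dx,\qquad\Lambda=2\sqrt{\log(1+r)}.
\end{equation}
These measures have mass at most $1$ and live on the scale $1/\Lambda$. The values of $N_\gamma$ under the two priors will therefore be of the same order, $s\Lambda^{-\gamma}$, as their difference. This is why taking the $q$th root costs no logarithmic factor.

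\section{Proofs of the lower bounds}

Both proofs apply Lemma \ref{lem:test} of the next section. For thresholds $0\le a_0<a_1$, put
\begin{equation}\label{sets}
S_0=\{\theta\in B_0(s):N_\gamma(\theta)\le a_0\},\qquad S_1=\{\theta\in B_0(s):N_\gamma(\theta)\ge a_1\},
\end{equation}
and $\Delta=(a_1^{1/q}-a_0^{1/q})/2$. Let $B$ be the number of nonzero coordinates of $\theta$. Under either prior, $B$ is binomial with mean and variance at most $s/2$.

\subsection{Proof of Theorem \ref{th:lowsparse}}

Use \eqref{priorsparse} with $a_0=0$ and $a_1=s\tau^\gamma/8$. Clearly $\Pi_0(S_0)=1$. Under $\Pi_1$ we have $N_\gamma(\theta)=B\tau^\gamma$ and $\E B=s/2$, so
\[
\E\big[B(s+1-B)\big]=\frac{s(s+1)}2-\frac{s^2}4-\Var B\ge\frac{s^2}4.
\]
The integer $B(s+1-B)$ is at most $sB$, and it is nonpositive when $B>s$. It is thus at most $s^2/8+s^2\ind_{s/8\le B\le s}$. Taking expectations gives $\Pi_1(S_1)\ge1/8$.

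Next, $G=\varphi(\cdot-\tau)$, so $Q=e^{\tau^2}-1=1/(16r)$. Since $\frac12\sqrt{e^{1/32}-1}<\frac1{10}$, Lemma \ref{lem:test} bounds the maximal probability of an error of size at least $\Delta$ from below by $\frac12(\frac18-\frac1{10})=\frac1{80}$. By concavity, $\tau^2\ge\frac1{16}\log(1+1/r)$, so $\Delta$ has the required order. \qed

\subsection{Proof of Theorem \ref{th:lowdense}}

Use \eqref{priordense}. The limits below are taken as $r\to\infty$, and they are uniform in $(s,d)$.

\smallskip
$1^\circ$. \emph{The functional separates the priors.} Put $m_j=\int f\psi_j$. By \eqref{psi}, we can fix numbers $b_0,b_1$, depending only on $\gamma$, with $0\le m_0<b_0<b_1<m_1$. Take $a_j=b_js/(2\Lambda^\gamma)$, so that
\[
\Delta=c\big(s\log^{-\gamma/2}(1+r)\big)^{1/q}.
\]
Under $\Pi_j$, the variable $W=2\Lambda^\gamma N_\gamma(\theta)/s$ satisfies
\[
\E W=\int f(u)\psi_j(u)e^{-u^2/\Lambda^2}du\to m_j,\qquad\Var W\le\frac2s\int f^2|\psi|\le\frac Cr,
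\]
by dominated convergence and $s\ge r$. Chebyshev's inequality shows that $W\to m_j$ in probability, and also that $\Pi_j(B>s)\le2/s\le2/r$. Hence $\Pi_j(S_j)\to1$ for $j=0,1$.

\smallskip
$2^\circ$. \emph{The observations do not.} The identity $\frac12(y-x)^2+x^2=\frac32(x-\frac y3)^2+\frac{y^2}3$ gives, for real $\omega$,
\[
\Big|\int\varphi(y-x)e^{-x^2}e^{i\omega x}dx\Big|=\frac1{\sqrt3}\,e^{-y^2/3}e^{-\omega^2/6}.
\]
By \eqref{psi} and Fourier inversion, $\nu_1-\nu_0$ has density
\[
\Lambda\psi(\Lambda x)e^{-x^2}=\frac\Lambda{2\pi}\int_{|t|\ge1}\F\psi(t)\,e^{it\Lambda x}e^{-x^2}dt.
\]
As $\F\psi$ is integrable, it follows that $|G(y)|\le C\Lambda e^{-\Lambda^2/6}e^{-y^2/3}$. The function $e^{-2y^2/3}/\varphi(y)$ is integrable, so
\[
rQ\le Cr\Lambda^2e^{-\Lambda^2/3}\le\frac{Cr\log(1+r)}{(1+r)^{4/3}}\to0.
\]
By $1^\circ$ and $2^\circ$, the lower bound of Lemma \ref{lem:test} tends to $1/2$. It exceeds $1/4$ for all $r\ge r_0$ if $r_0$ is large enough. \qed

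\section{A lemma for the proofs of Theorems \ref{th:lowsparse} and \ref{th:lowdense}}\label{sec:lemlower}

The following is a version of the method of two fuzzy hypotheses (cf.\ \cite[Theorem 2.15]{Tsy}).

\begin{lemma}\label{lem:test}
Let $\Pi_0,\Pi_1$ and $Q$ be as in Section \ref{sec:priors}, let $S_0,S_1$ be as in \eqref{sets}, and let $\Delta=(a_1^{1/q}-a_0^{1/q})/2$. Then every estimator $\tilde n$ satisfies
\[
\sup_{\theta\in B_0(s)}\Prob_\theta\big(|\tilde n-n_\gamma(\theta)|\ge\Delta\big)
\ge\frac12\Big(\Pi_0(S_0)+\Pi_1(S_1)-1-\frac12\sqrt{e^{rQ/2}-1}\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathbb P_j$ be the law of the observations when $\theta\sim\Pi_j$. It is a product measure with marginal density
\[
g_j=p\,\varphi*\nu_j+\big(1-p\,\nu_j(\R)\big)\varphi\ge\varphi/2.
\]
Since $g_1-g_0=p(G-\varphi\int G)$, definition \eqref{Q} gives $\int(g_1-g_0)^2/g_0\le2p^2Q$. Thus
\[
\chi^2(\mathbb P_1,\mathbb P_0)\le(1+2p^2Q)^d-1\le e^{rQ/2}-1.
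\]
By the Cauchy--Schwarz inequality, the total variation distance $V$ between $\mathbb P_0$ and $\mathbb P_1$ is at most $\frac12\sqrt{e^{rQ/2}-1}$.

Let $\alpha$ be the supremum in the statement, and let $\mathcal A=\{\tilde n\ge a_0^{1/q}+\Delta\}$. Then $\Prob_\theta(\mathcal A)\le\alpha$ for $\theta\in S_0$, and $\Prob_\theta(\mathcal A^c)\le\alpha$ for $\theta\in S_1$. Integrating with respect to the priors gives
\[
1-V\le\mathbb P_0(\mathcal A)+\mathbb P_1(\mathcal A^c)\le2\alpha+2-\Pi_0(S_0)-\Pi_1(S_1).\qedhere
\]
\end{proof}

\end{document}
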